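\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\us}{\underline{s}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathfrak{trop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Family Floer SYZ conjecture for local models]{Family Floer SYZ conjecture for the negative vertex and for local models in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

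\begin{document}

\begin{abstract}
Yuan proved a precise form of the SYZ conjecture for the $A_n$-smoothing $uv=h(z)$, where $h$ is a polynomial in one variable. We prove it for every smooth complete intersection $u_{i0}\cdots u_{in_i}=h_i(z)$, where the $h_i$ are arbitrary Laurent polynomials in any number of variables. In particular, the positive vertex is SYZ mirror to the negative vertex. The singular locus of the Lagrangian fibration is built from the amoebas of the $h_i$ and in general has codimension one. The dual fibration is defined on the whole Berkovich analytification of the mirror by a convex minimization involving Ronkin functions, and it has exactly the same singular locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror Calabi--Yau manifolds are fibered in dual tori over a common base. The singular locus is the most delicate part of this picture. Joyce \cite{Jo} argued that in dimension three it should thicken to codimension one, and that one should not expect the two singular loci to agree. The basic test case is the negative vertex $uv=1+z_1+z_2$.

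Yuan obtained a precise conjecture by placing the dual fibration in Berkovich geometry. He proved it for toric Calabi--Yau manifolds \cite{Y2}, for the conifold \cite{Y3} and for the $A_n$-smoothing \cite{Y4}. Yu and Yuan \cite{YY} constructed matching fibrations for $Gr(2,4)$. In all these cases the reduced spaces of a torus action are complex curves, and the singular locus is polyhedral of codimension two. Groman \cite{Gm} has given a closed-string construction of mirror fibrations in real dimension four. The negative vertex is announced as future work in \cite[\S4.1.1]{Y4}, and we know of no proof in the literature.

This paper extends the main theorem of \cite{Y4} to any number of variables, equations and factors. The only hypothesis on the variety is smoothness.

\subsection{Main result}
Let $\Lambda=\C((T^{\R}))$ be the Novikov field, with valuation $\val$. Write $\trop:(\mathbb G_m^N)^{\an}\to\R^N$ for the coordinatewise valuation. A continuous map from a $\Lambda$-analytic space is \emph{smooth} at a point of the base if it is isomorphic to $\trop$ over a neighborhood of that point. Its smooth part is an \emph{affinoid torus fibration} and induces an integral affine structure \cite[\S4]{KS}. The map is \emph{tropically continuous} if locally it is a continuous function of the valuations of finitely many nonzero rational functions \cite[\S3.1.1]{Y4}.

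\begin{conj}[{\cite[Conjecture 1.1]{Y4}}]\label{conj}
A Calabi--Yau manifold $X$ has a graded Lagrangian fibration $\pi:X\to B$ onto a topological manifold, and there is a tropically continuous surjection $f:\mathscr Y\to B$ from a $\Lambda$-analytic space, such that
\begin{enumerate}
\item[(i)] $\pi$ and $f$ have the same singular locus $\Delta$;
\item[(ii)] they induce the same integral affine structure on $B_0=B\setminus\Delta$;
\item[(iii)] $f|_{B_0}$ is isomorphic to the family Floer dual $\pi_0^\vee:X_0^\vee\to B_0$ of $\pi_0=\pi|_{B_0}$.
\end{enumerate}
\end{conj}

If this holds and $\mathscr Y$ embeds in $Y^{\an}$ for a variety $Y$ of the same dimension, $Y$ is called \emph{SYZ mirror} to $X$.

\smallskip
\emph{The A-side.} Let $V=(\C^*)^d$, let $\Log:V\to\R^d$ be the logarithm of the moduli, and put $\T_x=\Log^{-1}(x)$. Take nonzero Laurent polynomials $h_1,\dots,h_k$ on $V$ and integers $n_1,\dots,n_k\geq1$ with sum $n$. Define
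\[
X=\{(u,z)\in\C^{n+k}\times V\ :\ u_{i0}u_{i1}\cdots u_{in_i}=h_i(z),\quad 1\le i\le k\}.
\]
Put $H_i=h_i^{-1}(0)$. Then $X$ is smooth if and only if
\begin{equation}\label{smooth}
\text{for every $J$, the forms $dh_i$, $i\in J$, are independent along } H_J=\textstyle\bigcap_{i\in J}H_i .
\end{equation}
Choose a finite set $M\subset\Z^d$ containing the exponents of all the $h_i$ and of $z_1^{\pm1},\dots,z_d^{\pm1}$. The functions $u_{ij}$ and $z^\alpha$, $\alpha\in M$, embed $X$ as a closed subvariety of an affine space. We give $X$ the restriction $\omega$ of the standard K\"ahler form. Up to symplectomorphism, all closed affine embeddings give the same form \cite{EG}. Set $\varphi(x)=\frac14\sum_{\alpha\in M}e^{2\langle\alpha,x\rangle}$.

Write points of $\R^n$ as $s=(s_{ij})$ with $1\le j\le n_i$. Put $s_{i0}=0$ and $\us_i=\min_{0\le j\le n_i}s_{ij}$. Let $\Pi_i\subset\R^n$ be the set where this minimum is attained at least twice.

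\smallskip
\emph{The B-side.} The amoeba and the Ronkin function of $h_i$ are
\[
\mathcal A_i=\Log(H_i),\qquad N_i(x)=\text{the mean of $\log|h_i|$ over }\T_x .
\]
We use the following facts \cite{FPT,PR}. The function $N_i$ is convex, and it is not affine near any point of $\mathcal A_i$. The complement of $\mathcal A_i$ has finitely many components, all convex. On each of them $N_i$ is affine. Its slope there, called the \emph{order} of the component, is the vector of winding numbers of $h_i$ on $\T_x$. The orders are lattice points of the Newton polytope $P_i$, and they include all its vertices.

Let $S_i\le N_i$ be the maximum of these finitely many affine functions. With $\partial$ denoting the subdifferential, the cones
\[
\sigma_x=\operatorname{cone}\{(\alpha,\mathbf e_i):\alpha\in\partial S_i(x),\ 1\le i\le k\}\subset\R^d\times\R^k\qquad(x\in\R^d)
\]
and their faces form a fan $\Sigma_0$. Its support is the cone over the Cayley polytope $P=\operatorname{conv}\bigcup_iP_i\times\{\mathbf e_i\}$. Call a fan $\Sigma$ \emph{admissible} if it refines $\Sigma_0$ and its rays pass through lattice points of $P$. Let $Y_\Sigma$ be its toric variety over $\Lambda$, with torus coordinates $(w_1,\dots,w_d,v_1,\dots,v_k)$. The $v_i$ are regular on $Y_\Sigma$. Define
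\[
Y=\{v_i=1+y_{i1}+\dots+y_{in_i},\quad 1\le i\le k\}\subset Y_\Sigma\times\mathbb G_m^n .
\]
The projection $Y\to Y_\Sigma$ is a smooth morphism. So $Y$ is a normal variety of dimension $n+d$, and it is smooth when $\Sigma$ is unimodular.

\begin{thm}\label{main}
If $X$ is smooth and $\Sigma$ is admissible, then $Y$ is SYZ mirror to $X$. More precisely, Conjecture \ref{conj} holds for $(X,\omega)$ with $\mathscr Y=Y^{\an}$, with $\pi$ and $f$ proper, and with
\[
B=\R^n\times\R^d,\qquad \Delta=\bigcup_{i=1}^k\Pi_i\times\mathcal A_i .
\]
\end{thm}

For $d=k=n_1=1$ and the finest $\Sigma$, this is the duality between the smoothing and the resolution of a type $A$ singularity in \cite[Theorem 1.3]{Y4}. The K\"ahler form there is incomplete, and $\mathscr Y$ is a proper subdomain of $Y^{\an}$. With our complete form the mirror is all of $Y^{\an}$.

For $h=1+z_1+\dots+z_d$ we have $Y_\Sigma=\mathbb A^{d+1}$. For $d=2$ and $k=1$, a unimodular admissible fan always exists. These two cases give:

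\begin{cor}
\emph{(1)} Let $X_{n,d}=\{u_0\cdots u_n=1+z_1+\dots+z_d\}$. For all $n,d\geq1$, the variety $X_{d,n}$ over $\Lambda$ is SYZ mirror to $X_{n,d}$. In particular, the positive vertex $X_{2,1}$ is SYZ mirror to the negative vertex $X_{1,2}$.

\emph{(2)} Every smooth threefold $uv=h(z_1,z_2)$ has as SYZ mirror the complement of a divisor in a smooth toric Calabi--Yau threefold.
\end{cor}

\begin{proof}[Outline of the proof of Theorem \ref{main}]
In \S\ref{sA} we reduce $X$ by a torus $\T^n$. We straighten the singular reduced spaces by a flow that keeps the relevant hypersurfaces $H_i$ in place. This gives $\pi$. In \S\ref{sF} we count disks on one monotone fiber in a family of partial compactifications. In \S\ref{sC} we show that the resulting superpotentials determine $X_0^\vee$ everywhere, including the region where fibers bound Maslov zero disks.

The map $f$ is constructed in \S\ref{sB}. On the open set where all $v_i\ne0$, put $s=\val(y)$ and $\tau_i=\val(v_i)-\us_i\geq0$. Then $f=(s,x)$, where $x$ minimizes the strictly convex function
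\begin{equation}\label{formula}
\varphi(x)-\langle\val(w),x\rangle+\sum_{i=1}^k\Big(\min(\tau_i,1)\,N_i(x)+\max(\tau_i-1,0)\,S_i(x)\Big).
\end{equation}
The terms $S_i$ make $f$ extend over the toric boundary. The terms $N_i$ make it singular over the whole amoeba.
\end{proof}

The variety $Y$ is the expected mirror. For $n_i=1$ and nearly tropical $h_i$, Abouzaid, Auroux and Katzarkov obtained it as a completed moduli space of Lagrangian tori \cite[Theorem 1.7 and \S11]{AAK}, without a dual fibration over the singular locus. Homological mirror symmetry for $X_{n,d}$ is proved in \cite{AS,Ga}. The construction of fibrations from reduced spaces comes from \cite{Gr,CBM}, and Moser's method is used for this purpose in \cite{AAK}. Detecting the gluing through superpotentials goes back to \cite{Au,AAK}. Yuan suggests in \cite[\S4.1.1]{Y4} that knowing them over part of the base should be enough, and \S\ref{sC} carries out this suggestion.

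\begin{rmk}
Our $\pi$ is graded, as Conjecture \ref{conj} requires. We do not claim that it is special Lagrangian, and along the singular fibers we only claim continuity. As in \cite{Y4}, the extension of $f$ over $\Delta$ involves choices. The family Floer foundations are quoted in \S\ref{ssinput}.
\end{rmk}

\section{Lagrangian fibration and its integral affine atlas}\label{sA}

\subsection{Reduced spaces}
Normalize $d^c$ by $d^c\log|z|=d\arg z$. Then $\omega=d\lambda$, where
\[
\lambda=d^c\Psi,\qquad \Psi=\tfrac14\textstyle\sum|u_{ij}|^2+\varphi(\Log z).
\]
Put $\lambda_V=d^c(\varphi\circ\Log)=\langle\nabla\varphi,d\arg z\rangle$, and let $g_V$ be the K\"ahler metric of $d\lambda_V$. This metric is complete. Each $dh_i$ is bounded in it, because $h_i$ is linear in the monomials $z^\alpha$, $\alpha\in M$. The function $\varphi$ is superlinear with positive definite Hessian, so $\nabla\varphi$ is a diffeomorphism of $\R^d$.

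Let the $(i,j)$-th circle of $\T^n$ act with weight $1$ on $u_{ij}$ and weight $-1$ on $u_{i0}$. The moment map $\mu$ has components $s_{ij}=\frac12(|u_{ij}|^2-|u_{i0}|^2)$. Put $r_i=|h_i|$ and $A_i=\frac12\min_j|u_{ij}|^2$. Then
\begin{equation}\label{Adef}
|u_{ij}|^2=2(A_i+s_{ij}-\us_i),\qquad \prod_{j=0}^{n_i}2(A_i+s_{ij}-\us_i)=r_i^2 ,
\end{equation}
which determines $A_i=A_i(s,r_i)$. Thus $(\mu,z)$ identifies $X/\T^n$ with $\R^n\times V$. Define
\[
I(s)=\{i:s\in\Pi_i\},\qquad V_s=V\setminus\bigcup_{i\in I(s)}H_i,\qquad \mathcal R=\{(s,z):z\in V_s\}.
\]
The space of free orbits is diffeomorphic to $\mathcal R$. On $\mu^{-1}(s)$ we have
\begin{equation}\label{lambda}
\lambda=\lambda_s+\sum_{i}\sum_{j=0}^{n_i}(s_{ij}-\us_i)\,d\arg u_{ij},\qquad \lambda_s=\lambda_V+\sum_iA_i\,d\arg h_i .
\end{equation}
For $s\notin\Pi_i$, the function $A_i$ is smooth in $r_i^2$ and vanishes at $r_i=0$. So $\lambda_s$ is smooth on $V_s$, and $d\lambda_s$ is the reduced form.

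\begin{lem}\label{profile}
Put $e_i=r_i\partial_rA_i/A_i$ and $D_i=r_i/\partial_rA_i$.
\begin{enumerate}
\item[(a)] We have $A_i\le\frac12r_i^{2/(n_i+1)}$ and $\frac2{n_i+1}\le e_i\le2$. If $s\in\Pi_i$, then $e_i\le1$.
\item[(b)] The functions $D_i$ and $h_i/e_i$ extend continuously to all $(s,h_i)$. They are locally Lipschitz in $h_i$, locally uniformly in $s$. Both vanish when $s\in\Pi_i$ and $h_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Drop the index $i$. Differentiating \eqref{Adef} gives
\[
\frac1e=\sum_j\frac{A}{|u_j|^2},\qquad D=\sum_j\prod_{l\ne j}|u_l|^2 .
\]
Each $A/|u_j|^2$ is at most $\frac12$, with equality when $s_j$ is minimal. This proves (a).

We have $r\partial_r(A/|u_j|^2)\in[0,1]$, so $h/e$ is Lipschitz. Next,
\[
\partial_rD=\frac{2r}{D}\sum_{j\ne l}\prod_{m\ne j,l}|u_m|^2,\qquad D\geq2|u_ju_l|\prod_{m\ne j,l}|u_m|^2 .
\]
Hence $0\le\partial_rD\le\sum_{j\ne l}\prod_{m\ne j,l}|u_m|$, which is locally bounded. If $s\in\Pi$ and $h=0$, then two of the $u_j$ vanish, so $D=0$.
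\end{proof}

\subsection{A Moser flow preserving the hypersurfaces}

\begin{prop}\label{moser}
There is a homeomorphism $(s,z)\mapsto(s,\phi_s(z))$ of $\R^n\times V$ such that
\begin{enumerate}
\item[(a)] $\phi_s(H_i)=H_i$ for $i\in I(s)$;
\item[(b)] $\phi_s$ is a diffeomorphism of $V_s$, and $\phi_s^*\lambda_V-\lambda_s$ is exact there;
\item[(c)] all $z$-derivatives of $\phi_s(z)$ are continuous on $\mathcal R$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth concave function $F:[0,\infty)\to[0,1]$ with $F(\zeta)=\zeta$ for $\zeta\le\frac12$ and $F(\zeta)=1$ for $\zeta\geq2$. Concavity gives $\zeta F'\le F\le\zeta$ and $1-F\le2F'$. For $0<t\le2$ set
\[
\rho_i=A_i\big(s,\min(t,1)^2\big)+\dist(s,\Pi_i),\qquad \zeta_i=A_i(s,r_i)/\rho_i,
\]
\[
A_i^t=\begin{cases}t^3F(\zeta_i)&t\le1,\\(2-t)F(\zeta_i)+(t-1)A_i&t\geq1.\end{cases}
\]
The forms $\lambda^t=\lambda_V+\sum A_i^t\,d\arg h_i$ join $\lambda^0=\lambda_V$ to $\lambda^2=\lambda_s$. Put $a_i=r_i^{-1}\partial_rA^t_i\geq0$ and $b_i=\partial_tA_i^t$. Then $d\lambda^t$ is K\"ahler on $V_s$, with metric $g_t=g_V+\sum a_i|dh_i|^2$.

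Define $\xi$ by $\iota_\xi d\lambda^t=\partial_t\lambda^t$, that is, by $g_t(\xi,\cdot)=\sum b_i\,d\log r_i$. Equivalently,
\begin{equation}\label{nu}
g_V(\xi,\cdot)=\sum_i\re(\bar\nu_i\,dh_i),\qquad \nu_i=\frac{b_ih_i}{r_i^2}-a_i\,dh_i(\xi).
\end{equation}
The field $\xi$ and its $z$-derivatives are continuous on $[0,2]\times\mathcal R$, apart from a jump at $t=1$. To see this at $t=0$, note that $\rho_i$ stays positive if $s\notin\Pi_i$, while $A^t_i=t^3$ near a point with $t=0$, $s\in\Pi_i$ and $r_i>0$.

For $t\le1$ we have
\begin{equation}\label{ab}
b_i=t^2(3F-\theta_i\zeta_iF'),\qquad a_ir_i^2=t^3e_i\zeta_iF',\qquad \theta_i:=t\,\partial_t\log\rho_i .
\end{equation}
By Lemma \ref{profile}, $0\le\theta_i\le4$, and $\theta_i\le2$ if $s\in\Pi_i$. In particular $|b_i|\le3t^2F$. Below, $|\xi|$ denotes the $g_V$-norm.

\smallskip
\emph{Step 1: $|\xi|$ is bounded, locally uniformly in $s$.}
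If $\zeta_i\le\frac12$, then $A^t_i=\kappa_iA_i$ for a positive function $\kappa_i(t,s)$, and $b_i^2\le Ca_ir_i^2$. For $t\le1$ this bound follows from \eqref{ab}. For $t\geq1$ it follows from $b_i^2/(a_ir_i^2)=\dot\kappa_i^2A_i/(\kappa_ie_i)$ and $A_i\le\rho_i/2$.

If $\zeta_i\geq\frac12$, then Lemma \ref{profile}(a) gives $r_i\geq\min(t,1)^2/C$, and hence $|b_i|\le Cr_i$.

Now use $g_t\geq a_i|dh_i|^2$ in the first case and the bound on $dh_i$ in the second. In both cases $b_i\,d\log r_i$ has bounded $g_t$-norm. So $|\xi|\le|\xi|_{g_t}\le C$.

\smallskip
\emph{Step 2: for $t>0$, the field $\xi$ extends across the hypersurfaces.}
Fix $(s,z)$ and let $J=\{i\in I(s):h_i(z)=0\}$. Nearby, the terms with $j\notin J$ are smooth, and $A_i^t=\kappa_iA_i$ for $i\in J$. With $g'=g_V+\sum_{j\notin J}a_j|dh_j|^2$, equation \eqref{nu} becomes a linear system in $\xi$ and $(\nu_i)_{i\in J}$:
\[
g'(\xi,\cdot)-\sum_{i\in J}\re(\bar\nu_i\,dh_i)=\sum_{j\notin J}b_j\,d\log r_j,\qquad
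dh_i(\xi)+\frac{D_i}{\kappa_i}\nu_i=\frac{\dot\kappa_i}{\kappa_i}\frac{h_i}{e_i}\quad(i\in J).
\]
A solution of the homogeneous system satisfies $|\xi|_{g'}^2+\sum D_i|\nu_i|^2/\kappa_i=0$. So $\xi=0$, and then $\nu=0$ by \eqref{smooth}. The system is therefore invertible. By Lemma \ref{profile}(b), $\xi$ extends continuously and is locally Lipschitz in $z$, locally uniformly in $s$ and $t>0$.

The second equation shows that $\xi$ is tangent to $H_i$ for $i\in I(s)$. For $K\subset I(s)$, restricting the system to $H_K$ shows that $\xi|_{H_K}$ is the field given by our construction on $H_K$ for the functions $h_j$, $j\notin K$.

By Steps 1 and 2 and completeness, the flow of $\dot z=-\xi$ from time $2$ to time $t>0$ exists and is continuous in $(s,z)$. It preserves each $H_i$, $i\in I(s)$, and its complement. As $t\to0$ it converges locally uniformly to a continuous map $\phi_s$ of bounded displacement.

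\smallskip
\emph{Step 3: $\phi_s(V_s)\subset V_s$.}
Suppose that a trajectory in $V_s$ tends to $z^0$ as $t\to0$, and that $J=\{i\in I(s):h_i(z^0)=0\}$ is nonempty. For $j\notin J$, both $a_j$ and $b_j/r_j$ are $O(t^2)$ near $z^0$, so $\nu_j=O(t^2)$. By \eqref{nu} and \eqref{smooth},
\[
|\nu_i|\le C(|\xi|+t^2)\qquad(i\in J).
\]
Let $i\in J$, so that $\zeta_i=A_i(s,r_i)/A_i(s,t^2)$. We claim that $\zeta_i\geq r_i/(Ct^2)$ whenever $\zeta_i\le2$. For $r_i\le t^2$ this follows from $e_i\le1$. For $r_i\geq t^2$ we have $\zeta_i\geq1$, and the lower bound on $e_i$ gives $r_i\le Ct^2$. With this claim, \eqref{ab} yields
\[
b_i\geq0,\qquad 0\le3t^2-b_i\le10\,t^2F'\le Ct\,a_ir_i .
\]
Put $l_i=d\log r_i(\xi)$. By \eqref{nu}, $a_il_i=b_i/r_i^2-\re(\nu_i/h_i)\geq-|\nu_i|/r_i$. Hence $(3t^2-b_i)l_i\geq-Ct|\nu_i|$. Since $\sum_{i=1}^kb_il_i=|\xi|^2_{g_t}$, we get
\[
3t^2\sum_{i\in J}l_i\ \geq\ |\xi|^2-Ct^2|\xi|-Ct(|\xi|+t^2)\ \geq\ -C't^2 .
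\]
So $\frac{d}{dt}\sum_{i\in J}\log r_i$ is bounded above along the trajectory. The sum cannot then tend to $-\infty$ as $t\to0$, which is a contradiction.

\smallskip
\emph{Step 4.}
By Step 3, a trajectory starting in $V_s$ at time $2$ stays in $V_s$ down to time $0$. By Step 2, one starting in $V_s$ at time $0$ stays there up to time $2$. So $\phi_s|_{V_s}$ is the map given by a smooth flow. This gives (c), and Cartan's formula gives (b).

The same argument on each $H_K$, $K\subset I(s)$, shows that $\phi_s$ maps $H_K\setminus\bigcup_{i\in I(s)\setminus K}H_i$ bijectively onto itself. This gives (a). Finally, $(s,z)\mapsto(s,\phi_s(z))$ is a continuous proper bijection, hence a homeomorphism.
\end{proof}

\subsection{The fibration and its action coordinates}
Define $B$ and $\Delta$ as in Theorem \ref{main}, and consider the continuous proper surjection
\[
\pi':X\to B,\qquad\pi'=(\mu,\ \Log\phi_\mu(z)).
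\]
Its fiber over $(s,x)$ is the union of the orbits over $\phi_s^{-1}(\T_x)$. The free orbits in it form a Lagrangian submanifold. By Proposition \ref{moser}(a), the fiber contains a non-free orbit exactly when $(s,x)\in\Delta$.

The residue form $\Omega=\bigwedge_{i}\bigwedge_{j\geq1}d\log u_{ij}\wedge\bigwedge_l d\log z_l$ is a holomorphic volume form on $X$. Up to a constant, its phase on a fiber is the phase of $\bigwedge d\log z_l$ on $\phi_s^{-1}(\T_x)\cap V_s$. The flow moves this set into $\T_x$ through Lagrangians for K\"ahler forms, and the phase is constant on $\T_x$. So the fibers are graded.

Fix $q\in B_0$. Let $I$ be the set $I(s)$ at $q$. For $i\in I$, the $x$-coordinate of $q$ lies in a component $E_i$ of $\R^d\setminus\mathcal A_i$; let $\alpha_i$ be its order. Put $j(i)=0$ for $i\in I$. For $i\notin I$, let $j(i)$ be the index minimizing $s_{ij}$.

The functions $u_{ij}$ with $j\ne j(i)$ do not vanish on the fibers near $q$. Their arguments trivialize the $\T^n$-bundle, so these fibers are tori. Let $\delta_{ij}$ be the class of the $(i,j)$-th orbit. For $m\in\Z^d=H_1(V;\Z)$, let $\gamma_m$ be the lift of $m$ on which all these $u_{ij}$ have winding number zero. For $i\in I$ the flow avoids $H_i$, so $h_i$, and hence $u_{i0}$, winds $\langle m,\alpha_i\rangle$ times along $\gamma_m$. By \eqref{lambda} and Proposition \ref{moser}(b), the periods of $\lambda/2\pi$ on the classes $\delta_{ij}$ and $\gamma_m$ are given near $q$ by
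\begin{equation}\label{chi}
\chi_q(s,x)=\Big(s,\ \nabla\varphi(x)-\sum_{i\in I}\us_i\,\alpha_i\Big).
\end{equation}
These charts define an integral affine structure on $B_0$. We give $B_0$ the underlying smooth structure.

\begin{prop}\label{fib}
There is a continuous proper map $\pi:X\to B$, with first component $\mu$ and equal to $\pi'$ over $\Delta$, such that:
\begin{enumerate}
\item[(a)] over $B_0$ it is a smooth Lagrangian torus fibration with action coordinates \eqref{chi};
\item[(b)] each fiber $L_q$, $q\in B_0$, is Hamiltonian isotopic to $\pi'^{-1}(q)$, and so is graded;
\item[(c)] its singular locus is $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We smooth $\pi'$ in the $s$-direction. Near a fiber over $B_0$, take equivariant Weinstein coordinates $(s,\vartheta',a,\vartheta)\in T^*\T^n\times T^*\T^d$ with $s=\mu$. By Proposition \ref{moser}(c), the nearby fiber with action coordinates $(s,c)$ is a graph
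\[
a=c+d_\vartheta G(s,c,\vartheta),
\]
where $G$ has mean zero in $\vartheta$. All derivatives of $G$ in $(c,\vartheta)$ are continuous, and $\partial a/\partial c$ is invertible. The fibration is smooth exactly where $G$ is.

Take a locally finite sequence of relatively compact charts of this kind. Choose cutoff functions $\kappa_l(s,c)$ supported in them, such that the interiors of the sets $\{\kappa_l=1\}$ cover $B_0$. At step $l$, replace $G$ by $G+\kappa_l(G'-G)$, where $G'$ is a mollification of $G$ in $s$. The new function is smooth wherever the old one was, and also in the interior of $\{\kappa_l=1\}$.

We can make $G'-G$ as small as we like, together with its first two derivatives in $(c,\vartheta)$. Then the new tori foliate the same region, and they remain graphs in the finitely many overlapping charts. We also require that the map to $B$ move by less than $2^{-l-1}\min(1,\dist(\operatorname{supp}\kappa_l,\Delta))$. The maps then converge uniformly, and over $B_0$ the sequence is locally stationary. Each step changes the fibers by exact Lagrangian isotopies. This proves (a) and (b).

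Suppose that $\pi$ were a submersion over a neighborhood of $(s,x)\in\Pi_i\times\mathcal A_i$, for some smooth structure on the base. The fiber contains a point with $u_{ij}=u_{il}=0$ for some $j\ne l$. The function $|u_{ij}|^2-|u_{il}|^2$ is pulled back from the base, so its critical set $\{u_{ij}=u_{il}=0\}$ would contain the whole fiber. Then $\T_x\subset H_i$, which is impossible since $h_i\neq0$. This proves (c).
\end{proof}

\subsection{A reference fiber}\label{ssref}
Fix $x_0$ outside the amoeba of $h_1\cdots h_k$. Put $q_0=(0,x_0)\in B_0$, and let $\alpha_1^0,\dots,\alpha_k^0$ be the orders at $x_0$. Let $\Pi=\bigcup\Pi_i$, and call the components of $(\R^n\setminus\Pi)\times\R^d$ \emph{sectors}. Their union is dense in $B_0$, and each has $q_0$ in its closure. Hence $B_0$ is connected.

For $0<\epsilon\le1$, let $\omega^\epsilon$ be the K\"ahler form with potential $\frac\epsilon4\sum|u_{ij}|^2+\varphi(\Log z)$. At $s=0$ this replaces $A_i$ by $\epsilon A_i$. The proof of Proposition \ref{moser} applies to the path $\epsilon A_i^t$ and gives maps $\phi_0^\epsilon$. On $V_0$ the vector field is smooth in $\epsilon\in[0,1]$ and vanishes at $\epsilon=0$. We obtain smooth families of tori
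\[
\bar L^\epsilon=(\phi_0^\epsilon)^{-1}(\T_{x_0})\subset V_0,\qquad L^\epsilon=\{\mu=0,\ z\in\bar L^\epsilon\}\subset X .
\]
Here $\bar L^0=\T_{x_0}$ and $L^1=\pi'^{-1}(q_0)$. For $\epsilon>0$, the torus $L^\epsilon$ is graded and Lagrangian for $\omega^\epsilon$, and its periods do not depend on $\epsilon$.

\section{Quantum correction and disk counts}\label{sF}

\subsection{Family Floer duality: review}\label{ssinput}
Consider a symplectic manifold that is convex at infinity, with a smooth proper Lagrangian torus fibration of an open subset over a connected base. Assume that the fibers bound no stable disks of negative Maslov index. Assume also that they are properly unobstructed, meaning that their obstruction ideals vanish. Yuan \cite{Y1} constructs from these data an affinoid torus fibration $\pi_0^\vee$, unique up to isomorphism, and a global analytic function $W$ on its total space. We use the following properties, reviewed in \cite[\S3.2]{Y4}.

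\begin{enumerate}
\item[(F1)] The closed points over $q$ are the unitary $\Lambda$-valued local systems $\mathbf y$ on $L_q$. The map $\pi_0^\vee$ induces the given integral affine structure. The chart at $q$ has the monomials $Z^\gamma=T^{a_\gamma}\mathbf y^\gamma$, $\gamma\in H_1(L_q;\Z)$, where $a_\gamma$ is the action coordinate of $\gamma$. We take $a_\gamma=\frac1{2\pi}\int_\gamma\lambda$.
\item[(F2)] The transition maps and obstruction ideals are built from Maslov zero disks only. They do not change when the fibration is placed in another ambient manifold with the same Maslov zero disks \cite[\S3.2.6]{Y4}.
\item[(F3)] If $L_q$ bounds no nonconstant Maslov zero disk, then $W=\sum_\beta\mathsf n_\beta T^{\omega(\beta)/2\pi}\mathbf y^{\partial\beta}$ in the chart at $q$. Here $\mathsf n_\beta$ counts the Maslov two disks of class $\beta$ through a generic point of $L_q$.
\end{enumerate}
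We also use \cite[Theorem 1.1]{Y5}:
\begin{enumerate}
\item[(F4)] In a connected smooth family of closed graded spin Lagrangians, if one member bounds no nonconstant holomorphic disk, then all members are properly unobstructed.
\end{enumerate}

The fibers carry their translation-invariant spin structures. The boundary of a disk in $X$ on $L_{q_0}$ is trivial in $H_1(V)$, so it is a combination of the $\delta_{ij}$. Since $s=0$ at $q_0$, the disk has area zero. Thus $L_{q_0}$ bounds no nonconstant holomorphic disk in $X$, for any tame almost complex structure. By (F4), $\pi_0^\vee:X_0^\vee\to B_0$ is defined, and its chart at $q_0$ is independent of choices.

\subsection{Partial compactifications}
Call $m\in\Z^d$ \emph{generic} if it is primitive and $\langle m,\cdot\rangle$ is injective on the exponents of each $h_i$. Put $\ell_i(m)=\min_{P_i}\langle m,\cdot\rangle$.

Fix a generic $m$ and a vector $c=(c_{ij})\in\Z^n$. After a monomial change of coordinates, $m=(1,0,\dots,0)$. Let $\bar V=\C\times(\C^*)^{d-1}$, and set
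\[
\tilde h_i=z_1^{-\ell_i(m)}h_i,\qquad\tilde u_{ij}=z_1^{-c_{ij}}u_{ij}\ \ (j\geq1),\qquad\tilde u_{i0}=z_1^{\sum_jc_{ij}-\ell_i(m)}u_{i0}.
\]
Each $\tilde h_i$ is regular on $\bar V$ and has no zero on $\{z_1=0\}$. So
\[
\bar X=\{\tilde u_{i0}\cdots\tilde u_{in_i}=\tilde h_i,\ 1\le i\le k\}\subset\C^{n+k}\times\bar V
\]
is a smooth affine variety, and $X$ is the complement of $\mathscr D=\{z_1=0\}$. The form $\Omega$ has a simple pole along $\mathscr D$. Hence a disk class $\beta$ on a graded Lagrangian in $X$ has Maslov index $2\,\beta\cdot\mathscr D$ \cite[Lemma 3.1]{Au}.

\begin{lem}\label{form}
Let $K\subset X$ be compact. For every large $C$, there is a K\"ahler form $dd^c\bar\Psi$ on $\bar X$, convex at infinity, with $d^c\bar\Psi=\lambda+C\,d\arg z_1$ near $K$.
\end{lem}

\begin{proof}
Let $\psi$ be the squared norm of a closed affine embedding of $\bar X$. Choose $R$ and $\delta>0$ with $\psi<R$ and $|z_1|>3\delta$ on $K$. Put $\Psi_C=\Psi+C\log(|z_1|/2\delta)$. For large $C$ we have $\Psi_C>\psi+1$ on $K$, and $\Psi_C<\psi-1$ on $\{|z_1|=\delta,\ \psi\le R+1\}$.

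Take the regularized maximum of $\Psi_C$ and $\psi$ on $\{|z_1|\geq\delta\}$, and extend it by $\psi$. This is strictly plurisubharmonic on $\{\psi\le R+1\}$. For large $C'$, its regularized maximum with $C'(\psi-R)$ extends by $C'(\psi-R)$ to the required $\bar\Psi$.
\end{proof}

The same constants work for all the forms $\omega^\epsilon$ with $\epsilon$ in a compact subinterval of $(0,1]$.

\subsection{Superpotentials}
In the chart at $q_0$, define
\begin{equation}\label{coords}
y_{ij}=Z^{\delta_{ij}},\qquad v_i=1+\sum_{j\geq1}y_{ij},\qquad w^m=Z^{\gamma_m}\prod_iv_i^{\langle m,\alpha_i^0\rangle}.
\end{equation}

\begin{prop}\label{W}
For every generic $m$ and every $c\in\Z^n$, the function
\[
W_{m,c}=y^c\,w^m\prod_iv_i^{-\ell_i(m)}
\]
extends to an analytic function on $X_0^\vee$.
\end{prop}

\begin{proof}
Let $U\ni q_0$ be connected, open and relatively compact in $B_0$. Apply Lemma \ref{form} to a sublevel set $K$ of $\Psi$ whose interior contains $\pi^{-1}(\overline U)$ and all the $L^\epsilon$.

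There are no holomorphic spheres in $\bar X$. By positivity of intersections, disks on the fibers over $U$ have nonnegative Maslov index, and those of index zero lie in $X$. By the maximum principle they lie in $K$. By (F2), the superpotential $W$ of $\bar X$ is an analytic function on $(\pi_0^\vee)^{-1}(U)$. We show that it is a nonzero constant multiple of $W_{m,c}$ in the chart at $q_0$. This suffices, because the extensions for different $U$ then agree by the identity theorem.

For a disk class $\beta$ on $L^\epsilon$, we have $\partial\beta=(\beta\cdot\mathscr D)\gamma_m$ modulo the $\delta_{ij}$. So its area is $2\pi(C+\langle m,\nabla\varphi(x_0)\rangle)\,\beta\cdot\mathscr D$. Thus $L^\epsilon$ is monotone in $\bar X$, and the numbers $\mathsf n_\beta$ do not depend on $\epsilon$. By Proposition \ref{fib}(b), they are also those of $L_{q_0}$. We compute them for small $\epsilon$.

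A Maslov two disk projects to a disk $\mathsf d$ in $\bar V$, with boundary on $\bar L^\epsilon$, which meets $\{z_1=0\}$ once. For $\bar L^0=\T_{x_0}$ there is exactly one such disk through each point $z$, namely $\zeta\mapsto(\zeta z_1,z_2,\dots,z_d)$. It is regular and its class cannot split. By Gromov compactness and the implicit function theorem, the same holds for small $\epsilon$, with a nearby disk.

By \eqref{smooth}, each $h_i$ is squarefree. So we can choose the point such that each $\tilde h_i\circ\mathsf d$ has only simple zeros. Their number is $\langle m,\alpha^0_i\rangle-\ell_i(m)$.

A lift of $\mathsf d$ is a factorization of each $\tilde h_i\circ\mathsf d$ into holomorphic functions $\tilde u_{i0},\dots,\tilde u_{in_i}$ with prescribed moduli on the boundary. A holomorphic function on the disk with given zeros and given positive boundary modulus exists and is unique up to a phase. So the lifts through a given point correspond to the ways of distributing the zeros among the factors. If $\tilde u_{ij}$ receives $k_{ij}$ zeros, then
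\[
\partial\beta=\gamma_m+\sum_{i}\sum_{j\geq1}(c_{ij}+k_{ij})\,\delta_{ij}.
\]

Since the zeros are simple, the complexified torus acts freely along each lift. The linearized boundary problem is therefore an extension of that of $\mathsf d$ by the trivial problem $(\C^n,\R^n)$, compatibly with the invariant framings. So all lifts are regular and have the same sign. By (F3) and the multinomial theorem,
\[
W=\pm T^C\,Z^{\gamma_m}y^c\prod_iv_i^{\langle m,\alpha_i^0\rangle-\ell_i(m)}=\pm T^CW_{m,c}.\qedhere
\]
\end{proof}

\section{Coordinates on the mirror analytic space}\label{sC}

\subsection{Units and simple walls}
Let $Q\subset\R^N$ be a product of nondegenerate compact intervals. The ring $R_Q$ of analytic functions on $\trop^{-1}(Q)$ consists of the Laurent series converging there. It is a normal noetherian domain.

\begin{lem}\label{units}
\emph{(a)} The valuation of a unit of $R_Q$ is an integral affine function on $Q$. If the valuations of $N$ units form an integral affine chart $\chi$, then these units define an isomorphism $\trop^{-1}(Q)\to\trop^{-1}(\chi(Q))$.

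\emph{(b)} Let $y$ be a unit whose valuation has primitive slope and vanishes at an interior point $q$. Let $g$ be meromorphic, with $(1+y)^lg^{\pm1}$ analytic for some $l$. Then over a neighborhood of $q$, the function $g$ is a unit times an integer power of $1+y$.

\emph{(c)} If $U\subset\R^N$ is open and connected, an analytic function on $\trop^{-1}(U)$ extends over the convex hull of $U$.
\end{lem}

\begin{proof}
(a) A unit is a scalar multiple of a monomial times $1+g$, with $\|g\|<1$; see \cite[\S4.1]{KS}. After a monomial change in the target, the given units are $Z_j(1+g_j)$. Substituting them for the $Z_j$ is an operator on $R_Q$ at distance less than $1$ from the identity. It is therefore invertible.

(b) By (a), we may shrink $Q$ and take $y$ as a coordinate. Then $R_Q/(1+y)$ is the ring of a lower-dimensional box, so $1+y$ is prime. The element $(1+y)^lg$ divides $(1+y)^{2l}$, and the claim follows.

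(c) The Laurent expansion is locally constant on $U$, hence constant. Its domain of convergence is convex.
\end{proof}

Call $(s,x)$ a \emph{simple wall point} if $I(s)=\{i\}$ and exactly two indices $a,b$ minimize $s_{ij}$. The other points of $\Pi\times\R^d$ form a polyhedral set of codimension at least two.

Suppose that, near a simple wall point, the $y_{ij}$ are units of valuation $s_{ij}$. With $y_{i0}=1$ we have
\begin{equation}\label{simple}
v_i=y_{ia}(1+y'),\qquad y'=\sum_{j\ne a}y_{ij}/y_{ia},
\end{equation}
and $y'$ is a unit of valuation $s_{ib}-s_{ia}$. The $v_j$ with $j\ne i$ are units there.

\subsection{Continuation from the reference chart}
For $q\in B_0$, with $I$ and $\alpha_i$ as in \eqref{chi}, let $w_q$ denote the $d$-tuple of functions determined by
\[
w_q^m=w^m\prod_{i\in I}v_i^{-\langle m,\alpha_i\rangle}\qquad(m\in\Z^d).
\]

\begin{thm}\label{floer}
The functions \eqref{coords} extend meromorphically to $X_0^\vee$. Every $q\in B_0$ has a neighborhood $U$ over which
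\[
(y,w_q):(\pi_0^\vee)^{-1}(U)\longrightarrow\trop^{-1}(\chi_q(U))
\]
is an isomorphism covering $\chi_q$.
\end{thm}

\begin{proof}
Since $B_0$ is connected, every identity between the $W_{m,c}$ in the chart at $q_0$ holds on all of $X_0^\vee$. For the same reason, no $W_{m,c}$ vanishes identically on a chart.

\smallskip
\emph{Step 1: the functions $y$.}
Extend $y^c$ as $W_{m,c}/W_{m,0}$. On any chart, $W_{m,0}(y^c)^l=W_{m,lc}\in R_Q$ for all $l\geq0$. So $y^c$ is integral over $R_Q$, and it lies in $R_Q$ by normality. This holds for $c$ and for $-c$, so the $y_{ij}$ are global units. The affine functions $\val(y_{ij})$ and $s_{ij}$ agree near $q_0$, hence everywhere.

The lattice $\Z^d$ has a basis of generic vectors: complete a generic $m_1$ to a basis, and add large multiples of $m_1$ to the other vectors. For $m$ in this basis, extend $w^m$ as $W_{m,0}\prod v_i^{\ell_i(m)}$. By Proposition \ref{W} for $m$ and $-m$,
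\begin{equation}\label{poles}
(v_1\cdots v_k)^l\,w^{\pm m}\ \text{ is analytic for large }l.
\end{equation}

\smallskip
\emph{Step 2: sectors.}
Over a sector, $v_i$ is a unit of valuation $\us_i$, so $w^m$ is a unit by \eqref{poles}. By \eqref{chi} and \eqref{coords}, in the part of the sector near $q_0$ we have
\begin{equation}\label{valw}
\val(w^m)=\langle m,\nabla\varphi(x)\rangle .
\end{equation}
Both sides are affine on the sector, so \eqref{valw} holds throughout it.

\smallskip
\emph{Step 3: simple wall points.}
Let $q\in B_0$ be a simple wall point with $I=\{i\}$. By \eqref{simple}, \eqref{poles} and Lemma \ref{units}(b), $w^mv_i^{-l}$ is a unit near $q$ for some $l\in\Z$. By \eqref{valw}, its valuation is $\langle m,\nabla\varphi\rangle-l\,\us_i$, so this function is affine near $q$. By \eqref{chi}, the function $\langle m,\nabla\varphi\rangle-\langle m,\alpha_i\rangle\us_i$ is affine too, while $\us_i$ is not. Hence $l=\langle m,\alpha_i\rangle$, and $w_q^m$ is a unit near $q$.

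\smallskip
\emph{Step 4: all points.}
Let $q\in B_0$, and let $U$ be a small open box around $q$ in the chart $\chi_q$. By Steps 2 and 3, $w_q^{\pm m}$ is analytic over the complement in $U$ of a polyhedral set of codimension at least two. This complement is connected and dense. By Lemma \ref{units}(c), $w_q^m$ is a unit over $U$. The valuation of $(y,w_q)$ equals $\chi_q$ on the sectors, hence on $U$. Lemma \ref{units}(a) finishes the proof.
\end{proof}

\section{The mirror dual fibration}\label{sB}

\subsection{A tropically continuous map from Ronkin functions}
Put $\iota(x)=(-x,S_1(x),\dots,S_k(x))$. The fan $\Sigma_0$ is the normal fan of the polyhedron $\{(-x,\eta):\eta_i\geq S_i(x)\}$. The tangent cone of this polyhedron at $\iota(x)$ is $\sigma_x^\vee$. In particular, $\iota(x')-\iota(x)\in\sigma_x^\vee$ for all $x'$.

For $\sigma\in\Sigma_0$, let $\Trop(\sigma)$ be the space of additive, positively homogeneous maps $p:\sigma^\vee\to\R\cup\{\infty\}$ with $p(0)=0$, under pointwise convergence. These spaces glue to $\Trop(\Sigma_0)$. Valuations of monomials define a continuous proper map $Y_{\Sigma_0}^{\an}\to\Trop(\Sigma_0)$; see \cite[\S\S2--3]{Pa}. Each $p\in\Trop(\sigma)$ is finite exactly on $\sigma^\vee\cap\sigma(p)^\perp$, for a face $\sigma(p)$ of $\sigma$. It lies in $\Trop(\sigma')$ if and only if $\sigma(p)\subset\sigma'$.

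Let $\mathcal T\subset\Trop(\Sigma_0)$ be the closed set where $\tau_i:=p(0,\mathbf e_i)\geq0$ for all $i$. Its finite points are dense in it. For $p\in\mathcal T\cap\Trop(\sigma_{x_*})$, define
\[
\Phi_p(x)=\varphi(x)+p\big(\iota(x)-\iota(x_*)\big)+\sum_i\min(\tau_i,1)\,(N_i-S_i)(x).
\]
Another choice of $x_*$ changes $\Phi_p$ by a finite constant. For a finite point $p=(\val(w),\tau)$, this is the function \eqref{formula} up to a constant. Minimizing it is a form of Moreau's proximal map.

\begin{lem}\label{prox}
The function $\Phi_p-\varphi$ is convex, and $\Phi_p$ has a unique minimizer $x(p)$. We have $p\in\Trop(\sigma_{x(p)})$. The map $p\mapsto x(p)$ is continuous and proper on $\mathcal T$.
\end{lem}

\begin{proof}
For fixed $x$, the value $\Phi_p(x)$ is continuous in $p$. Convexity holds for finite $p$ by \eqref{formula}, and passes to limits.

Triangulate $\sigma_{x_*}^\vee$. On each simplicial cone, $p(m)=\sum c_j(m)\,p(m_j)$ with continuous coefficients $c_j\geq0$ and the convention $0\cdot\infty=0$. So $p(m)$ is jointly lower semicontinuous, and $p(m)\geq-C|m|$ locally uniformly in $p$. Now $\iota$ is Lipschitz, $N_i\geq S_i$, and $\varphi$ is superlinear. Hence $\Phi_p(x)$ is jointly lower semicontinuous, and it tends to $\infty$ with $|x|$, locally uniformly in $p$.

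Since $\Phi_p(x_*)$ is bounded, minimizers exist and are locally bounded. They are unique by strict convexity. If $p_l\to p$ and $x(p_l)\to x'$, then
\[
\Phi_p(x')\le\liminf\Phi_{p_l}(x(p_l))\le\lim\Phi_{p_l}(x(p))=\Phi_p(x(p)).
\]
So $x'=x(p)$, which proves continuity.

If $\Phi_p(x)<\infty$, then $\iota(x)-\iota(x_*)\in\sigma(p)^\perp$. Every element of $\sigma(p)$ then attains its minimum over the polyhedron at $\iota(x)$, so $\sigma(p)\subset\sigma_x$. In particular $p\in\Trop(\sigma_{x(p)})$.

For properness, let $x=x(p)$ range over a compact set, and take $x_*=x$. Let $m=(-\dot x,\dot\eta)\in\sigma_x^\vee$. For small $\delta>0$, the vector $\delta m$ is the sum of $\iota(x+\delta\dot x)-\iota(x)$ and a nonnegative combination of the $(0,\mathbf e_i)$. The functions $\varphi$ and $N_i-S_i$ are locally Lipschitz. So the inequality $\Phi_p(x+\delta\dot x)\geq\Phi_p(x)$ gives $p(m)\geq-C|m|$, with $C$ depending only on the compact set. These inequalities define a compact subset of $\Trop(\sigma_x)$, and there are finitely many cones.
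\end{proof}

Given a point of $Y^{\an}$, let $s=\val(y)$. Let $p$ be its image in $\Trop(\Sigma_0)$, translated by $-(0,\us_1,\dots,\us_k)$. Then $\tau_i=\val(v_i)-\us_i$ is nonnegative, and it vanishes unless $s\in\Pi_i$. So $p\in\mathcal T$, and we define
\[
f:Y^{\an}\to B,\qquad f=(s,x(p)).
\]
The variety $Y$ is closed in $Y_\Sigma\times\mathbb G_m^n$, and $Y_\Sigma\to Y_{\Sigma_0}$ is proper. By Lemma \ref{prox}, $f$ is continuous and proper. It is surjective, since the point with $y=T^s$ and $w=T^{\nabla\varphi(x)}$ lies over $(s,x)$.

Over an affine chart of $Y_{\Sigma_0}$, the map $f$ is a continuous function of the valuations of the $y_{ij}$ and of finitely many monomials. This function is defined on a closed subset of some $\R^n\times(\R\cup\{\infty\})^N$, and it extends by Tietze's theorem. So $f$ is tropically continuous.

\subsection{Smooth and singular loci}

\begin{prop}\label{fsmooth}
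Every $q\in B_0$ has a neighborhood $U$ over which
\[
(y,w_q):f^{-1}(U)\longrightarrow\trop^{-1}(\chi_q(U))
\]
is an isomorphism covering $\chi_q$.
\end{prop}

\begin{proof}
Let $I,E_i,\alpha_i$ be as in \eqref{chi}, and put $E=\bigcap_{i\in I}E_i$. Choose $U$ on which $x\in E$ and $s\notin\Pi_j$ for $j\notin I$. Let $\sigma$ be the cone spanned by the vectors $(\alpha_i,\mathbf e_i)$, $i\in I$.

For $x\in E$ and $i\in I$ we have $\partial S_i(x)=\{\alpha_i\}$. So $\sigma$ is the face of $\sigma_x$ on which the $\mathbf e_j$-coordinates with $j\notin I$ vanish. It is unimodular and contains no other lattice point of $P$. Hence $\sigma\in\Sigma$, and $Y_\Sigma\to Y_{\Sigma_0}$ is an isomorphism over its chart $Y_\sigma$. This chart has the coordinates $w_q\in\mathbb G_m^d$, $v_i\in\mathbb A^1$ for $i\in I$, and $v_j\in\mathbb G_m$ for $j\notin I$. So $(y,w_q)$ identifies the part $Y'$ of $Y$ over $Y_\sigma$ with the open subset of $\mathbb G_m^{n+d}$ where $v_j\ne0$ for all $j\notin I$.

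A point of $f^{-1}(U)$ lies over the chart of some $\sigma_x$ with $x\in E$, by Lemma \ref{prox}. It has $v_j\ne0$ for $j\notin I$. So it lies in $(Y')^{\an}$.

Now take any point of $(Y')^{\an}$ with $s\notin\Pi_j$ for $j\notin I$. Then $\tau_j=0$ for $j\notin I$. For $i\in I$, the function $N_i=S_i$ is affine on $E$ with slope $\alpha_i$. Hence on $E$
\[
\Phi_p(x)=\varphi(x)-\Big\langle\val(w_q)+\sum_{i\in I}\us_i\alpha_i,\ x\Big\rangle+\text{const}.
\]
By convexity, a point $x\in E$ minimizes $\Phi_p$ exactly when it is a critical point. This is the condition $\val(y,w_q)=\chi_q(s,x)$, and the proposition follows.
\end{proof}

\begin{prop}\label{fsing}
The map $f$ is not smooth at any point of $\Delta$.
\end{prop}

\begin{proof}
The smooth locus is open, and simple wall points are dense in $\Delta$. So it suffices to treat a simple wall point $q=(s,x^*)$ with $I(s)=\{i\}$ and $x^*\in\mathcal A_i$. Suppose that $f$ is smooth at $q$.

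The valuation of the unit $y'$ in \eqref{simple} is affine near $q$. Its slope is primitive, because this holds on the adjacent sectors by Proposition \ref{fsmooth}. Property \eqref{poles} holds on $Y$ for every $m$. By Lemma \ref{units}(b), there is $\alpha\in\Z^d$ such that the components of $wv_i^{-\alpha}$ are units over a neighborhood of $q$. Their valuations are then constant on the fibers of $f$.

Take $x$ near $x^*$, a subgradient $\beta\in\partial N_i(x)$, and $\tau\in[0,1]$. Choose $y\in(\Lambda^*)^n$ of valuation $s$ with $y'=-1+2T^\tau$. Then $\tau_i=\tau$, and $\tau_j=0$ for $j\ne i$. Choose $w$ of valuation $\nabla\varphi(x)+\tau\beta$. By \eqref{formula}, this point lies over $(s,x)$. At this point
\[
\val(wv_i^{-\alpha})=\nabla\varphi(x)-\us_i\alpha+\tau(\beta-\alpha).
\]
This must be independent of $\tau$, so $\beta=\alpha$. Thus $N_i$ is affine near $x^*$, contradicting $x^*\in\mathcal A_i$.
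\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{fib} gives a proper graded Lagrangian fibration $\pi$ with singular locus $\Delta$. The map $f$ is a proper, tropically continuous surjection. By Propositions \ref{fsmooth} and \ref{fsing}, its singular locus is also $\Delta$. This is (i). Both fibrations induce the atlas \eqref{chi}, which is (ii).

By Theorem \ref{floer} and Proposition \ref{fsmooth}, each $q\in B_0$ has a neighborhood $U$ with an isomorphism $(\pi_0^\vee)^{-1}(U)\cong f^{-1}(U)$ over $U$. This isomorphism matches the meromorphic functions $y$ and $w$ on the two sides, and that property determines it. So the local isomorphisms agree on overlaps. They glue to an isomorphism $X_0^\vee\cong f^{-1}(B_0)$ over $B_0$, which is (iii).
\end{proof}

\end{document}
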